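\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{observation}{Observation}
\newtheorem{claimlabelled}{Claim}

\title{Unavoidable Patterns in Bipartite and Multipartite Simple Topological Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We prove that every simple drawing of $K_{n,n}$ contains a drawing of $K_{k,k}$, with $k=\Omega(\log n)$, that is weakly isomorphic to the straight-line drawing whose parts lie on two parallel lines. This determines the order of magnitude in a 1998 theorem of Negami. It replaces the double exponential bound of Keszegh, Suk, Tardos, and Zeng by a single exponential one, as they predicted. The logarithmic bound extends to dense graphs and to complete multipartite graphs. We also prove that an $n$-vertex simple topological graph avoiding this drawing of $K_{k,k}$ has $O_k(n^{2-1/(2k-1)})$ edges.

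\keywords{Simple drawing \and Ramsey theory \and Monotone path.}
\end{abstract}

\section{Introduction}

In a \emph{topological graph}, vertices are points in the plane or on the sphere, and edges are simple arcs that join their endpoints and avoid all other vertices. Two edges may have a common interior point only if they properly cross there. The graph is \emph{simple} if no two edges have more than one common point, endpoints included, and it is \emph{geometric} if its edges are line segments.

Two simple topological graphs are \emph{weakly isomorphic} if some isomorphism of the underlying graphs preserves both crossing and non-crossing pairs of edges. Place $u_1,\dots,u_s$ from left to right on a horizontal line, place $v_1,\dots,v_t$ from left to right on a line below it, and draw all segments $u_iv_j$. We call the result the \emph{two-line drawing} $C_{s,t}$. Its edges $u_iv_j$ and $u_{i'}v_{j'}$ cross exactly when $(i-i')(j-j')<0$. A topological graph \emph{contains} $C_{s,t}$ if one of its subgraphs is weakly isomorphic to $C_{s,t}$.

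Pach, Solymosi, and T\'oth \cite{pst} proved that two patterns, the convex and the twisted graph, cannot both be avoided in large simple drawings of $K_n$. Suk and Zeng \cite{sz} showed that one of them appears on $(\log n)^{1/4-o(1)}$ vertices. For complete bipartite graphs there is just one unavoidable pattern. In 1998, Negami \cite{negami} proved that every simple drawing of $K_{n,n}$ contains $C_{k,k}$ once $n$ is large in terms of $k$. Let $n(k)$ be the least such $n$. Negami's proof uses hypergraph Ramsey theory and gives no explicit bound. The best bound known so far was obtained in 2025 \cite{kstz}.

\begin{theorem}[Keszegh-Suk-Tardos-Zeng]\label{old}
A complete bipartite simple topological graph with parts $U$ and $V$ contains $C_{k,k}$ whenever $|U|>2(k-1)^4$ and $|V|\geq 2^{k^{5k}}$.
\end{theorem}

These authors predicted that $|V|$ only needs to be exponential in a power of $k$. Our main theorem confirms this with the optimal power.

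\begin{theorem}\label{main}
There is an absolute constant $c$ such that a complete bipartite simple topological graph with parts $U$ and $V$ contains $C_{k,k}$ whenever $|U|\geq ck^3$ and $|V|\geq 2^{ck}$.
\end{theorem}

\noindent For a lower bound, put $2^{\lfloor k/2\rfloor}$ vertices on a line and join each pair by a half-circle on a random side of the line. It is shown in \cite{kstz} that for $k\geq 3$, with positive probability, this drawing does not contain $C_{k,k}$. Together with Theorem~\ref{main}, this gives
\[n(k)=2^{\Theta(k)}.\]

Our proof does not need the graph to be complete, and it also yields the following.

\begin{corollary}\label{dense}
There is an absolute constant $c$ such that, for $0<\delta\leq 1/2$, every simple topological graph with $n\geq\delta^{-ck}$ vertices and at least $\delta n^2$ edges contains $C_{k,k}$.
\end{corollary}

Balogh, Parada, and Salazar \cite{bps} extended Negami's theorem to complete multipartite graphs. We obtain a tight bound in this setting as well. If each part is linearly ordered, the \emph{order type} of a tuple of vertices records the part of each vertex and the relative order of those in a common part. A complete multipartite topological graph is \emph{homogeneous} if its parts can be ordered so that whether $x_1x_2$ crosses $x_3x_4$ depends only on the order type of $(x_1,x_2,x_3,x_4)$.

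\begin{theorem}\label{multi}
For fixed $r\geq 2$, every complete $r$-partite simple topological graph with $n$ vertices in each part has a homogeneous complete $r$-partite subgraph with $\Omega_r(\log n)$ vertices in each part.
\end{theorem}

\noindent Two parts of size $k\geq 3$ in a homogeneous graph span $C_{k,k}$, so the same construction shows that $\log n$ is the right order.

Theorem~\ref{old} implies that $n$-vertex simple topological graphs without $C_{k,k}$ have $O_k(n^{2-\varepsilon})$ edges, where $\varepsilon=1/(2(k-1)^4+1)$, and the authors of \cite{kstz} asked for the best value of $\varepsilon$. There are $K_{k,k}$-free graphs with $\Omega(n^{2-2/(k+1)})$ edges \cite{alon}, so our last result determines it up to a factor of four.

\begin{theorem}\label{small}
For every $k\geq 2$ there is an $N$ such that every simple drawing of $K_{2k-1,N}$ contains $C_{k,k}$, and $2k-1$ cannot be replaced by $2k-2$. Consequently, an $n$-vertex simple topological graph without $C_{k,k}$ has $O_k(n^{2-1/(2k-1)})$ edges.
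\end{theorem}

We follow the plan of Suk and Zeng \cite{sz}. They color tuples of vertices by how their edges cross those of a reference vertex, and they observe that some of the colors are transitive. Labeling by longest monotone paths disposes of these colors cheaply, and what remains is a problem about graphs instead of hypergraphs. For them, this problem is an online Ramsey game. We use a bounded number of reference vertices in each part, and our remaining problem is to find a complete bipartite subgraph of a dense graph. The transitivity we need was observed in \cite{kstz}. The new step is that suitable reference vertices determine all crossings in a dense subgraph of polynomial size. For geometric graphs, this corresponds to the mutually avoiding sets of Aronov et al.~\cite{aronov}, and Lemma~\ref{gaps} is a topological version of an observation of Pach, Rubin, and Tardos \cite{prt}.

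We assume that no three edges cross at one point, which can be arranged by a small perturbation. For a statement $P$, we write $[P]=1$ if $P$ holds and $[P]=0$ otherwise. Logarithms are binary.

\section{Straight Tuples and Monotone Paths}

Let $G$ be a bipartite simple topological graph on the oriented sphere, with all edges directed from the part $U$ to the part $V$. For directed arcs $e$ and $f$, let $\langle e,f\rangle$ be the number of times $f$ crosses $e$ from left to right, minus the number of times it crosses from right to left. Thus $\langle f,e\rangle=-\langle e,f\rangle$, and for two edges the value is $0$, $1$, or $-1$.

A tuple $(u_1,\dots,u_s;v_1,\dots,v_t)$ of distinct vertices is \emph{straight} if all edges $u_iv_j$ are present and
\[\langle u_iv_{j'},u_{i'}v_j\rangle=1\qquad\text{whenever } i<i' \text{ and } j<j',\]
as in the two-line drawing. It is well known that a simple drawing of $K_{2,2}$ has at most one crossing (see \cite{kstz}). Hence a straight tuple is weakly isomorphic to $C_{s,t}$. Moreover, a copy of $K_{2,2}$ is either plane, or it is straight under exactly one of the four ways to order its parts. When $U$ and $V$ are ordered, this assigns one of five \emph{types} to every $K_{2,2}$.

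Reflecting the sphere and exchanging the roles of $U$ and $V$ changes the sign of $\langle\cdot,\cdot\rangle$, and it turns a straight tuple $(u_1,\dots,u_s;v_1,\dots,v_t)$ into the straight tuple $(v_1,\dots,v_t;u_1,\dots,u_s)$. So each statement below has a symmetric version.

A straight tuple $(a,a';b,b')$ is called a \emph{frame}. Its edges form a figure eight. After an orientation-preserving homeomorphism, we may assume that they are segments and that
\[a=(-1,1),\quad a'=(1,1),\quad b=(-1,-1),\quad b'=(1,-1).\]
The diagonals $ab'$ and $a'b$ cross at the origin $o$. The frame has three open regions: the left triangle $L=aob$, the right triangle $R=a'ob'$, and the \emph{outer region} $D$. The following can be read off from this picture.

\begin{observation}\label{signs}
If $\langle ab',e\rangle=1$, then at this crossing the edge $e$ passes from $D$ to $L$ through $ao$, or from $R$ to $D$ through $ob'$. If $\langle e,a'b\rangle=1$, then $e$ passes from $D$ to $R$ through $oa'$, or from $L$ to $D$ through $bo$.
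\end{observation}

We include the short proofs of three known lemmas.

\begin{lemma}[\cite{kstz}]\label{transitive}
For fixed $b,b'\in V$, the relation ``$(u,u';b,b')$ is straight'' is a strict partial order on $U$.
\end{lemma}
\begin{proof}
Antisymmetry was noted above. Suppose that $(a,a';b,b')$ and $(a',a'';b,b')$ are straight. The edge $a''b$ crosses $a'b'$ from left to right, so it enters the triangle $R$ of the first frame. It must leave $R$ to reach $b$. It cannot cross $a'b$, and it cannot cross $a'b'$ again, so it leaves through $ob'$. Therefore $\langle ab',a''b\rangle=1$.\qed
\end{proof}

The next lemma is the labeling by longest monotone paths, which goes back to Seidenberg \cite{seidenberg}.

\begin{lemma}\label{labels}
Suppose that $h$ strict partial orders on a finite set $X$ have no chain of $m$ elements. Then $X$ splits into at most $(m-1)^h$ classes, each of which is an antichain in all $h$ orders.
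\end{lemma}
\begin{proof}
Label $x$ by $(\phi_1(x),\dots,\phi_h(x))$, where $\phi_i(x)$ is the size of the longest chain of the $i$-th order that ends at $x$. Comparable elements receive different labels.\qed
\end{proof}

We use the product Ramsey theorem \cite{grs} in the following form. Fix $h_1,\dots,h_r$ and $s$, and color $\binom{V_1}{h_1}\times\dots\times\binom{V_r}{h_r}$ with a fixed number of colors. If all $V_i$ are large enough, then they have $s$-element subsets on which the coloring is constant. This gives Negami's theorem with signs.

\begin{lemma}[\cite{negami}]\label{negami}
For every $s\geq 3$ there is an $M$ such that every simple drawing of $K_{M,M}$ has a straight tuple with $s$ vertices in each part.
\end{lemma}
\begin{proof}
Order both parts, and find a $K_{s,s}$ in which all copies of $K_{2,2}$ have the same type. This type is not the plane one, since $K_{3,3}$ is not planar. Reversing one or both orders, if necessary, gives a straight tuple.\qed
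\end{proof}

\section{Dense Two-Line Subgraphs}

Theorem~\ref{main} and Corollary~\ref{dense} will be deduced from the next theorem, in which all bounds are polynomial.

\begin{theorem}\label{structure}
There is an absolute constant $K$ with the following property. Let $0<\delta\leq 1/2$, let $s,t$ be positive integers, and let $G$ be a bipartite simple topological graph with parts $U,V$ and at least $\delta|U||V|$ edges. If
\[|U|\geq s^3\delta^{-K}\quad\text{and}\quad |V|\geq t^3\delta^{-K},\]
then $G$ has a subgraph with at least $\delta^Kst$ edges that is weakly isomorphic to a subgraph of $C_{s,t}$.
\end{theorem}

Here is the plan. A frame defines partial orders on the vertices that lie between its corners. Between two chains, the edges running through the middle of the frame cross as in a two-line drawing. A single frame may have no long chains. However, we will see that two vertices are comparable in all but two of any number of consecutive frames, so Lemma~\ref{labels} produces long chains in one of them.

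Fix a frame $F=(a,a';b,b')$. Let $U_F$ be the set of vertices $u$ for which $(a,u,a';b,b')$ is straight, and let $V_F$ be the set of vertices $v$ for which $(a,a';b,v,b')$ is straight. We write $u\prec u'$ if $(u,u';b,b')$ is straight, and $v\prec v'$ if $(a,a';v,v')$ is straight. An edge $uv$ is \emph{inner} if $(a,u,a';b,v,b')$ is straight.

We regard $D$ as a disk whose boundary visits $o$ twice. The boundary contains the paths $\alpha=aoa'$ and $\beta=bob'$, whose points we order from left to right.

Let $u\in U_F$. The edge $ub$ crosses the frame exactly once, with $\langle ab',ub\rangle=1$, so $u\in D\cup R$ by Observation~\ref{signs}. In the same way, $\langle ub',a'b\rangle=1$ gives $u\in D\cup L$. Hence $u\in D$. The edge $ub$ enters $L$ at a point $p_u$ of $ao$, and $ub'$ enters $R$ at a point $q_u$ of $oa'$. Let $\gamma_u$ be the arc that runs along these edges from $p_u$ through $u$ to $q_u$. The \emph{cone} $\Delta_u$ is the closed part of the disk that lies between $\gamma_u$ and $\alpha$. It is on the right-hand side of $\gamma_u$. For $v\in V_F$, we define $p_v,q_v\in\beta$, the arc $\gamma_v$, and the cone $\Delta_v$ symmetrically.

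\begin{lemma}\label{cones}
Let $u,u'\in U_F$ and $v\in V_F$.
\begin{enumerate}
\item The cones $\Delta_u$ and $\Delta_v$ are disjoint parts of the disk.
\item If $u\prec u'$, then $p_u<p_{u'}$, $u\notin\Delta_{u'}$, and $u'\notin\Delta_u$.
\item An inner edge $e=uv$ consists of an arc $e^+\subset\Delta_u$ from $u$ to a point $x_e\in\alpha$, an arc $e^0$ through $L$ or $R$ from $x_e$ to a point $y_e\in\beta$, and an arc $e^-\subset\Delta_v$ from $y_e$ to $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Inside $L$, the edge $ub$ joins $p_u$ to $b$, and $av$ joins $a$ to $p_v$. So these two edges cross in $L$. Likewise, $ub'$ and $a'v$ cross in $R$. Hence $\gamma_u$ and $\gamma_v$ can only meet at a point $z\in ub\cap a'v$ and at a point $z'\in ub'\cap av$. Both ends of $\gamma_v$ are outside $\Delta_u$, so either both points occur or neither does. Suppose that both occur. The parts of $\gamma_v$ from $p_v$ to $z'$ and from $z$ to $q_v$ are then disjoint arcs in the disk that remains when $\Delta_u$ is cut off. This is impossible, because $z,z',q_v,p_v$ lie on its boundary in this cyclic order.

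(2) The only crossing between the paths $bub'$ and $bu'b'$ is that of $ub'$ and $u'b$. It lies in $D$, since $ub'$ avoids $L$ and $u'b$ avoids $R$. Thus $\gamma_u$ and $\gamma_{u'}$ cross exactly once, after $u$ on $\gamma_u$ and before $u'$ on $\gamma_{u'}$. As $\gamma_{u'}$ runs against the direction of $u'b$, we have $\langle\gamma_u,\gamma_{u'}\rangle=-1$. So at the crossing, $\gamma_{u'}$ leaves $\Delta_u$ and $\gamma_u$ enters $\Delta_{u'}$. All three assertions follow.

(3) The edge $e$ starts in $D$ and crosses only the two diagonals of the frame, with $\langle ab',e\rangle=\langle e,a'b\rangle=1$. By Observation~\ref{signs}, it enters one of the triangles through $\alpha$ and leaves it through $\beta$. If this triangle is $L$, then $x_e$ lies between $p_u$ and $o$, because $e$ does not cross $ub$. If it is $R$, then $x_e$ lies between $o$ and $q_u$ for the same reason. Since $e$ does not cross $\gamma_u$, we get $e^+\subset\Delta_u$. By symmetry, $e^-\subset\Delta_v$.\qed
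\end{proof}

For an inner edge $e=uv$, the arc $e^+$ cuts $\Delta_u$ in two. Let $\Lambda(e)$ be the closed part that contains $p_u$.

\begin{lemma}\label{formula}
Let $e=uv$ and $f=u'v'$ be inner edges with $v\prec v'$ or $v'\prec v$.
\begin{enumerate}
\item If $p_u<p_{u'}$, then $\langle e,f\rangle=[v'\prec v]+[u\in\Lambda(f)]-[u'\in\Lambda(e)]$.
\item If $u\prec u'$, then $e$ and $f$ cross if and only if $v'\prec v$.
\item If $u=u'$ and $v\prec v'$, then $\Lambda(e)\subset\Lambda(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $p_u<p_{u'}$. Let $\ell_u$ be the part of $\gamma_u$ from $p_u$ to $u$, and let $c_e$ be $\ell_u$ followed by $e^+$. Define $\ell_{u'}$ and $c_f$ in the same way. The region $\Lambda(e)$ is on the right-hand side of $c_e$. So for an arc $\sigma$ in the disk, $\langle c_e,\sigma\rangle$ is the change in the indicator function of $\Lambda(e)$ from the start of $\sigma$ to its end. The arcs $\ell_u$ and $\ell_{u'}$ are disjoint, as they lie on adjacent edges. Using $p_u<p_{u'}<x_f$, we obtain
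\begin{align}
\langle e^+,f^+\rangle&=\langle c_e,f^+\rangle+\langle c_f,\ell_u\rangle\nonumber\\
&=[x_f<x_e]-[u'\in\Lambda(e)]+[u\in\Lambda(f)].\label{top}
\end{align}
If $u\prec u'$, then (\ref{top}) applies and its last two terms vanish, by Lemma~\ref{cones}(2). The symmetric version of this fact says that $\langle e^-,f^-\rangle=-[y_f<y_e]$ if $v\prec v'$. Exchanging $e$ and $f$ gives $\langle e^-,f^-\rangle=[y_e<y_f]$ if $v'\prec v$. In both cases,
\begin{equation}\label{bottom}
\langle e^-,f^-\rangle=[v'\prec v]-[y_f<y_e].
\end{equation}
The arcs $e^0$ and $f^0$ run from $\alpha$ to $\beta$ inside the triangles, so
\begin{equation}\label{middle}
\langle e^0,f^0\rangle=[y_f<y_e]-[x_f<x_e].
\end{equation}
By Lemma~\ref{cones}(1), there are no other crossings between the pieces of $e$ and $f$. Adding the three identities proves the first assertion. The second follows from the first and Lemma~\ref{cones}(2).

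If $u=u'$ and $v\prec v'$, then $\langle e,f\rangle=\langle e^+,f^+\rangle=0$. Identities (\ref{bottom}) and (\ref{middle}) still hold, and they give $x_e<x_f$. Since $e^+$ and $f^+$ meet only at $u$, the third assertion follows.\qed
\end{proof}

\begin{lemma}\label{gaps}
Let $u\neq u'$ and $v_1\prec\dots\prec v_m$, and suppose that all edges $uv_j$ and $u'v_j$ are inner. Then for all but at most two indices $j<m$, one of the tuples $(u,u';v_j,v_{j+1})$ and $(u',u;v_j,v_{j+1})$ is straight.
\end{lemma}
\begin{proof}
We may assume that $p_u<p_{u'}$. By Lemma~\ref{formula}(3), the sequences $[u\in\Lambda(u'v_j)]$ and $[u'\in\Lambda(uv_j)]$ are nondecreasing in $j$, so each changes at most once. Suppose that neither changes from $j$ to $j+1$, and let $\theta=[u\in\Lambda(u'v_j)]-[u'\in\Lambda(uv_j)]$. By Lemma~\ref{formula}(1),
\[\langle uv_j,u'v_{j+1}\rangle=\theta\qquad\text{and}\qquad\langle uv_{j+1},u'v_j\rangle=1+\theta.\]
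Two edges cross at most once, so $\theta\in\{0,-1\}$. The first tuple is straight if $\theta=0$, and the second is straight if $\theta=-1$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{structure}]
Let $M$ be given by Lemma~\ref{negami} for straight tuples with $13$ vertices in each part, and set $\eta=\delta^{M^2}/(2M^{26})$. Since $\delta\leq 1/2$, we can choose an absolute constant $K$ with $\delta^{-K}\geq 200/\eta$.

Pick $M$ vertices of $U$ and $M$ vertices of $V$ uniformly and independently. By convexity, applied once in each part, all $M^2$ edges between them are present with probability at least $\delta^{M^2}$. Some vertex is repeated with probability at most $M^2/\min(|U|,|V|)\leq\delta^{M^2}/2$. By Lemma~\ref{negami} and a union bound over the choices of positions, a uniformly random tuple in $U^{13}\times V^{13}$ is straight with probability at least $\eta$.

By averaging, we can fix $a_0,\dots,a_7\in U$ and $b_0,\dots,b_7\in V$ so that
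\[(a_0,a_1,u_1,a_2,u_2,\dots,u_5,a_6,a_7;\ b_0,b_1,v_1,b_2,v_2,\dots,v_5,b_6,b_7)\]
is straight for at least $\eta|U|^5|V|^5$ tuples $(u_1,\dots,u_5;v_1,\dots,v_5)$. Let $\mathcal T$ be the set of these tuples. Let $U_i$ and $V_j$ be the sets of vertices that occur in $\mathcal T$ as $u_i$ and as $v_j$, respectively.

For $1\leq j\leq 5$, write $u\prec_j u'$ if $(u,u';b_j,b_{j+1})$ is straight. This is a partial order by Lemma~\ref{transitive}. For each pair $(i,j)$, choose a maximal family of disjoint $s$-element $\prec_j$-chains in $U_i$, and call a vertex of $U_i$ \emph{$j$-free} if this family does not cover it.

\begin{claimlabelled}\label{free}
At most $10s^3$ vertices of $U_i$ are $j$-free for three or more values of $j$.
\end{claimlabelled}
\begin{proof}
For $u\in U_i$, the edges $ub_1,\dots,ub_6$ are inner for the frame $(a_0,a_7;b_0,b_7)$, and $b_1\prec\dots\prec b_6$ in this frame. By Lemma~\ref{gaps}, any two vertices of $U_i$ are comparable in at least one of any three of the orders $\prec_j$.

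Fix three values of $j$, and let $X$ be the set of vertices that are free for all three. By maximality, $X$ has no $s$-element chain in any of the three orders. The classes given by Lemma~\ref{labels} are single vertices, so $|X|\leq s^3$. There are ten ways to choose the three values.\qed
\end{proof}

Symmetrically, we choose maximal families of disjoint $t$-element chains in $V_j$ with respect to $(a_i,a_{i+1})$. At most $10t^3$ vertices of $V_j$ are $i$-free for three or more values of $i$. The number of tuples in $\mathcal T$ having an exceptional entry of either kind is at most
\[\left(\frac{50s^3}{|U|}+\frac{50t^3}{|V|}\right)|U|^5|V|^5\leq\frac{\eta}{2}|U|^5|V|^5.\]
In any other tuple, $u_i$ is $j$-free for at most ten pairs $(i,j)$, and $v_j$ is $i$-free for at most ten pairs. So one of the $25$ pairs has neither property. Some fixed pair $(i,j)$ serves at least $\eta|U|^5|V|^5/50$ tuples.

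It follows that the frame $(a_i,a_{i+1};b_j,b_{j+1})$ has at least $\eta|U||V|/50$ inner edges whose endpoints are both covered by the chains chosen for $(i,j)$. There are at most $|U||V|/(st)$ pairs of such chains, so one pair spans at least $\eta st/50\geq\delta^Kst$ inner edges. By Lemma~\ref{formula}(2), these edges cross exactly as they would in $C_{s,t}$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{main} and Corollary~\ref{dense}]
Let $\rho=\delta^K$, $s=\lceil 2k/\rho\rceil$, and $t=\lceil k(2/\rho)^k\rceil$. We apply the counting argument of K\H{o}v\'ari, S\'os, and Tur\'an \cite{kst} to a subgraph of $C_{s,t}$ with at least $\rho st$ edges. By convexity, some $k$ of the $s$ upper vertices have at least
\[t\binom{\rho s}{k}\Big/\binom{s}{k}\geq t(\rho/2)^k\geq k\]
common neighbors, so this subgraph contains $C_{k,k}$. By Theorem~\ref{structure}, there is therefore an absolute constant $K'$ such that a bipartite simple topological graph with at least $\delta|U||V|$ edges contains $C_{k,k}$ whenever
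\[|U|\geq k^3\delta^{-K'}\quad\text{and}\quad|V|\geq\delta^{-K'k}.\]
Taking $\delta=1/2$ proves Theorem~\ref{main}. For the corollary, pass to a bipartite subgraph with at least $\delta n^2/2$ edges. Its parts have at least $\delta n/2$ vertices each, and it has at least $\delta|U||V|$ edges.\qed
\end{proof}

\section{Complete Multipartite Graphs}

For Theorem~\ref{multi}, we replace the last counting argument by the following result.

\begin{lemma}[Nikiforov \cite{nikiforov}]\label{blowup}
For fixed $r\geq 2$ and $\rho>0$, every graph with $m$ vertices and at least $\rho m^r$ copies of $K_r$ has a complete $r$-partite subgraph with $\Omega(\log m)$ vertices in each part.
\end{lemma}

We also need two remarks on a frame $F=(a,a';b,b')$. For an inner edge $e=uv$, let $\Gamma(e)$ be the union of $\Delta_u$, $\Delta_v$, and the closures of $L$ and $R$.

\begin{observation}\label{region}
The set $\Gamma(e)$ contains all nine edges between $\{a,u,a'\}$ and $\{b,v,b'\}$, and its complement is connected. Moreover, $\Delta_u$ lies in the closed right triangle of the frame $(a,u;b,b')$, and $\Delta_v$ lies in that of $(a,a';b,v)$.
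\end{observation}

\noindent Indeed, by Lemma~\ref{cones}, the complement is the part of $D$ between two disjoint cones. The interior of $\Delta_u$ avoids the edges of the frame $(a,u;b,b')$. It borders the diagonal $ub$, before the crossing $p_u$, on the side of the right triangle. The statement on $\Delta_v$ is symmetric.

\begin{proof}[of Theorem~\ref{multi}]
Let $V_1,\dots,V_r$ be the parts, and assume that $n$ is large in terms of $r$. Direct each edge toward the part with the larger index, and set $g=2r^2$. A \emph{configuration} consists of one sequence
\[a^i_0,\ a^i_1,\ x^i_1,\ a^i_2,\ x^i_2,\ \dots,\ x^i_g,\ a^i_{g+1},\ a^i_{g+2}\]
of distinct vertices from each $V_i$. We call it \emph{good} if the following holds.
\begin{enumerate}
\item For two edges $e,f$ of the configuration, $\langle e,f\rangle$ depends only on the order type of their endpoints, each part being ordered by its sequence.
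\item The outer region of any frame taken from two of the sequences contains all vertices of the other $r-2$ sequences.
\end{enumerate}
As in Lemma~\ref{negami}, the first property implies that any two sequences form a straight tuple after suitable reversals.

\begin{claimlabelled}
There is an $M=M(r)$ such that any $M$ vertices from each part contain a good configuration.
\end{claimlabelled}
\begin{proof}
The product Ramsey theorem, applied once for each order type, gives sequences of length $2(2g+3)$ with the first property. Keep every second vertex. Let $F=(a,a';b,b')$ be a frame on kept vertices, and let $w$ be a kept vertex of a third part. A discarded vertex $u$ between $a$ and $a'$ belongs to $U_F$, so it lies in the outer region. By the first property, $uw$ crosses $ab$ if and only if it crosses $ab'$, and the same holds with $a'$ in place of $a$. Thus $uw$ crosses $F$ an even number of times. Each crossing leads from the outer region to a triangle or back, so $w$ is in the outer region.\qed
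\end{proof}

By averaging, there is an $\eta=\eta(r)>0$ and a choice of all vertices $a^i_h$ that is completed to a good configuration by at least $\eta n^{rg}$ tuples $(x^i_h)$. We call these vertices $a^i_h$ \emph{fixed}, and we let $\mathcal T$ be the set of completing tuples. The fixed vertices realize every order type of two edges. Hence the signs in the first property are the same for all members of $\mathcal T$.

Give each $V_i$ an arbitrary linear order. For each pair $\{b,c\}$ of fixed vertices outside $V_i$, color the pairs $\{x,x'\}\subset V_i$ by the type of the $K_{2,2}$ between $\{x,x'\}$ and $\{b,c\}$. A subset of $V_i$ is \emph{uniform} if it is monochromatic in all of these colorings. In each coloring, the four non-plane types are transitive by Lemma~\ref{transitive}. So Lemma~\ref{labels} shows that any $m^5$ vertices contain a monochromatic set of size $m$. If $q$ denotes the number of pairs of fixed vertices, then any $m^{5^q}$ vertices contain a uniform set of size $m$.

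Take $m=\lfloor n^{5^{-q}/2}\rfloor$. For each position $(i,h)$, we can cover all but $\sqrt n$ of the vertices that occur in $\mathcal T$ as $x^i_h$ by disjoint uniform $m$-sets of such vertices. At least half of the tuples in $\mathcal T$ have all entries covered. Hence we can select one of these sets $Y^i_h$ for each position so that their product contains at least $\eta m^{rg}/2$ members of $\mathcal T$.

Let $i\neq j$. Apply Lemma~\ref{gaps}, or its symmetric version, to two vertices of $Y^i_h$, in the frame formed by the ends of the $i$-th and $j$-th sequences. By uniformity, for all but two indices $h'\in\{1,\dots,g\}$, the set $Y^i_h$ is a chain in the frame formed by $a^i_h,a^i_{h+1}$ and $a^j_{h'},a^j_{h'+1}$. Since $2r(r-1)/g<1$, a random choice gives indices $h_1,\dots,h_r$ that avoid all exceptions. Write
\[Y_i=Y^i_{h_i},\qquad a_i=a^i_{h_i},\qquad a_i'=a^i_{h_i+1},\]
and let $F_{ij}$ be the frame formed by $a_i,a_i'$ and $a_j,a_j'$. Both $Y_i$ and $Y_j$ are chains in $F_{ij}$.

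For $i\neq j$, call $x\in Y_i$ and $y\in Y_j$ \emph{compatible} if they occur in positions $(i,h_i)$ and $(j,h_j)$ of a common member of $\mathcal T$. In that case, $xy$ is an inner edge of $F_{ij}$, so $\Gamma(xy)$ is defined. The compatibility graph is $r$-partite, and it has $rm$ vertices and at least $\eta m^r/2$ copies of $K_r$. By Lemma~\ref{blowup}, there are sets $X_i\subset Y_i$ of size $\Omega_r(\log n)$ such that any two vertices from different sets are compatible. Let $X$ be their union.

\begin{claimlabelled}\label{outside}
If $e=xy$ with $x\in X_i$ and $y\in X_j$, then no other vertex of $X$ lies in $\Gamma(e)$.
\end{claimlabelled}
\begin{proof}
A vertex $w\in X_i\setminus\{x\}$ lies in the outer region of $F_{ij}$. It is outside $\Delta_x$ by Lemma~\ref{cones}(2), and outside $\Delta_y$ by Lemma~\ref{cones}(1). The case $w\in X_j$ is symmetric. A vertex $w$ of a third set is compatible with both $x$ and $y$. By the second property of good configurations and Observation~\ref{region}, it avoids both cones and both triangles.\qed
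\end{proof}

Finally, let $e=x_1x_2$ and $f=x_3x_4$ be edges with four distinct endpoints, where $x_l\in X_{i_l}$. Consider the vertex-disjoint paths
\[P=x_1a_{i_2}a_{i_1}x_2\qquad\text{and}\qquad P'=x_3a'_{i_4}a'_{i_3}x_4,\]
and write $\mathrm{cr}$ for the number of crossings. The cycle $e\cup P$ lies in $\Gamma(e)$. By Claim~\ref{outside}, both ends of $f$ lie in the complement of $\Gamma(e)$, which is connected. So $f$ crosses this cycle an even number of times. In the same way, $P$ crosses the cycle $f\cup P'$ an even number of times. Therefore
\[\mathrm{cr}(e,f)\equiv\mathrm{cr}(P,f)\equiv\mathrm{cr}(P,P')\pmod 2.\]

The last quantity is a sum over nine pairs of edges, and each of these edges has at most one endpoint in $X$. If a pair involves two vertices of the same $X_i$, then by uniformity their order determines whether the edges cross. Otherwise, the pair lies in a good configuration, and the answer depends only on $i_1,\dots,i_4$. Since $\mathrm{cr}(e,f)\in\{0,1\}$, it is determined by the order type of $(x_1,x_2,x_3,x_4)$. Hence $X$ spans a homogeneous subgraph.\qed
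\end{proof}

\section{The Smaller Part}

The proof of Theorem~\ref{small} compares the cyclic orders of edges at the vertices of the smaller part. Pinchasi and Radoi\v{c}i\'c \cite{pr} used such orders to find self-crossing four-cycles.

\begin{proof}[of Theorem~\ref{small}]
Let $|U|=2k-1$ and $m=\max(k,3)$, and order both parts. If $V$ is large enough, Ramsey's theorem gives $v_1<\dots<v_m$ such that, for each pair $u,u'\in U$, all copies of $K_{2,2}$ between $\{u,u'\}$ and these vertices have the same type. Call $u$ \emph{positive} if $uv_1,uv_2,uv_3$ leave $u$ in counterclockwise order, and \emph{negative} otherwise.

If the type of $\{u,u'\}$ is the plane one, then $u$ and $u'$ have opposite signs, because they are the vertices of degree three in a plane $K_{2,3}$. Suppose next that $(u,u';v_1,\dots,v_m)$ is straight, and consider the frame $F=(u,u';v_1,v_3)$. Then $v_2\in V_F$, so $uv_2$ starts inside $L$ and $u'v_2$ starts inside $R$. Hence $u$ and $u'$ are both positive. Similarly, if $(u,u';v_m,\dots,v_1)$ is straight, then both are negative.

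Some $k$ vertices of $U$ have the same sign. If they are positive, then any two of them, in one of the two orders, form a straight tuple with $v_1,\dots,v_m$. By Lemma~\ref{transitive}, they can be numbered so that $(u_1,\dots,u_k;v_1,\dots,v_m)$ is straight. If they are negative, the same holds with $v_m,\dots,v_1$. In either case the graph contains $C_{k,k}$.

For $|U|=2k-2$, put $V$ on a line, put $k-1$ vertices of $U$ in generic position on each side of it, and draw the edges as segments. Any $k$ vertices of $U$ include two on opposite sides, and these span only plane copies of $K_{2,2}$. Since $C_{k,k}$ has no plane $K_{2,2}$, it does not appear.

The bound on the number of edges follows because $n$-vertex graphs without $K_{2k-1,N}$ have $O_k(n^{2-1/(2k-1)})$ edges \cite{kst}.\qed
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{main} determines $\log n(k)$ only up to a constant factor, and our constant is large because it comes from Lemma~\ref{negami}. The random half-circle drawing suggests that finding $C_{k,k}$ may be about as hard as finding a monochromatic $K_{k,k}$ in a two-colored complete bipartite graph. The counting argument of \cite{kst} solves the latter problem with $2^{k+o(k)}$ vertices.

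\begin{conjecture}
We have $n(k)\leq 2^{k+o(k)}$.
\end{conjecture}

The exact exponent in Theorem~\ref{small} also remains open. For $k=2$, the forbidden pattern is a self-crossing four-cycle, and Janzer, Janzer, Methuku, and Nagy \cite{jjmn} proved the tight bound $O(n^{3/2})$. We expect the K\H{o}v\'ari-S\'os-Tur\'an bound to hold for every $k$.

\begin{conjecture}
An $n$-vertex simple topological graph without $C_{k,k}$ has $O_k(n^{2-1/k})$ edges.
\end{conjecture}

\end{document}
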